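\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ezero}{\mathbb{E}_0}
\newcommand{\Gzero}{\mathbb{G}_0}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\inc}{\mathord{\perp_R}}
\newcommand{\res}{\upharpoonright}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\ZFDC}{\mathtt{ZF}+\mathtt{DC}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
  We extend the Borel version of Dilworth's theorem due to Kada and
  Carroy--Miller--Vidny\'{a}nszky to list colorings, and show that linear
  orderings of $\Cantor/\Ezero$ are the only obstruction to dropping its
  regularity assumption on the quasi-order. Both facts come from a
  compactness theorem for arbitrary analytic graphs.
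\end{abstract}

\title[Borel list colorings for quasi-orders]{On the existence of Borel
  list colorings for quasi-orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The \emph{incomparability graph} of a quasi-order $R$ on a set $X$ is the
set $\inc$ of pairs $(x,y)$ for which neither $x \mathrel{R} y$ nor
$y \mathrel{R} x$. Its independent sets are the \emph{$R$-chains}, and its
cliques are the \emph{$R$-antichains}. A \emph{list assignment} on $X$ is a
function $L$ from $X$ to the finite subsets of $\N$. An
\emph{$L$-coloring} of a graph on $X$ is a function $c \colon X \to \N$
that takes different values at adjacent points and satisfies
$c(x) \in L(x)$ for all $x \in X$. Thus an $L$-coloring of $\inc$ is a
partition of $X$ into numbered chains, in which each point belongs to one
of the chains on its list.

When $X$ is finite and every list is $\{0,\dots,k-1\}$, Dilworth's theorem
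\cite{Dilworth} says that $\inc$ has an $L$-coloring unless there is an
$R$-antichain of cardinality $k+1$.

Now let $X$ be a Hausdorff space. As in \cite{CMV}, the \emph{analytic}
sets are the continuous images of closed subsets of $\Baire$, and the
\emph{$\aleph_0$-universally Baire} sets are those that pull back to sets
with the Baire property under all continuous maps with domain $\Cantor$.
The \emph{universally measurable} sets are those measurable with respect to
all Borel probability measures. Carroy, Miller, and Vidny\'{a}nszky
\cite[Theorem 1]{CMV} proved that if $R$ is $\aleph_0$-universally Baire,
$\inc$ is analytic, and no $R$-antichain has cardinality $k+1$, then $X$ is
a union of $k$ Borel $R$-chains.

Let $\Ezero$ be the relation of eventual agreement on $\Cantor$. We say
that $R$ \emph{orders $\Ezero$} if there are a continuous injection
$\theta \colon \Cantor \to X$ and a strict linear order $\prec$ on
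$\Cantor/\Ezero$ such that
\[
  \theta(c) \mathrel{R} \theta(d) \iff [c]_{\Ezero} \prec [d]_{\Ezero}
\]
whenever $c$ and $d$ are $\Ezero$-inequivalent. Our main result is:

\begin{theorem} \label{main}
  Let $X$ be a Hausdorff space, $L$ a Borel list assignment on $X$, and $R$
  a quasi-order on $X$ for which $\inc$ is analytic. Assume that $R$ does
  not order $\Ezero$, as is the case whenever $R$ is $\aleph_0$-universally
  Baire or universally measurable. Then exactly one of the following is
  true:
  \begin{enumerate}
    \item There is a Borel $L$-coloring of $\inc$.
    \item There is a finite set $F \subseteq X$ for which $\inc \res F$ has
      no $L$-coloring.
  \end{enumerate}
\end{theorem}

In view of Dilworth's theorem, \cite[Theorem 1]{CMV} is the special case in
which $L$ is constant and $R$ is $\aleph_0$-universally Baire. That result
generalized a theorem of Kada (see the introduction of \cite{CMV}), and a
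special case for Borel orders on the real line appears in \cite{BGL}.
Non-constant lists give new information even when $R$ is Borel. For
instance, if a Borel partial $k$-coloring of $\inc$ extends to a
$k$-coloring of the whole graph, then it extends to a Borel one. The proof
in \cite{CMV} appeals repeatedly to the fact that antichains are the only
finite obstructions, and this is false for lists: consider points $x$, $y$,
$z$ with lists $\{0\}$, $\{0,1\}$, $\{1\}$, where $x$ is below $z$ and $y$
is incomparable with both.

The assumption on $R$ cannot be omitted under the axiom of choice. In fact,
we determine exactly when it can be omitted:

\begin{theorem} \label{optimal}
  The following are equivalent over $\ZFDC$:
  \begin{enumerate}
    \item There is no linear order on $\Cantor/\Ezero$.
    \item The dichotomy in Theorem \ref{main} holds for all quasi-orders
      with analytic incomparability graphs.
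    \item If $R$ is a quasi-order on $\Cantor$ with no antichain of
      cardinality three and $\inc$ is $F_\sigma$, then $\Cantor$ is a union
      of two Borel $R$-chains.
  \end{enumerate}
\end{theorem}

Following \cite{CMV}, we say that a set \emph{punctures} a family $\calF$
of finite subsets of $X$ if it meets each member of $\calF$. We call
$\calF$ \emph{analytic} if, for each $n \ge 1$, the set of $x \in X^n$ with
$\{x(i) \mid i < n\} \in \calF$ is analytic. An \emph{embedding of $\Ezero$
into the components} of a graph on a space $Z$ is a continuous injection
$\theta \colon \Cantor \to Z$ such that $c \mathrel{\Ezero} d$ if and only
if $\theta(c)$ and $\theta(d)$ lie in the same connected component of the
graph.

Behind Theorem \ref{main} is a compactness theorem in which no order
appears:

\begin{theorem} \label{graphs}
  Let $X$ be a Hausdorff space, $G$ an analytic graph on $X$, and $\calF$
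  an analytic family of finite $G$-cliques. Then at least one of the
  following is true:
  \begin{enumerate}
    \item Some $G$-independent Borel set punctures $\calF$.
    \item Some finite subfamily of $\calF$ is punctured by no
      $G$-independent set.
    \item There is a $K_\sigma$ set $Z \subseteq X$ such that the
      components of $G \res Z$ are countable and $\Ezero$ embeds into them.
  \end{enumerate}
\end{theorem}

The nearest precedents that we know of are the puncturing result in
\cite[\S1]{CMV}, which requires a countable Borel coloring and an extension
property for all independent sets, and the fact that the Borel and ordinary
chromatic numbers agree for locally countable Borel graphs with smooth
connectedness relations (see \cite{CM} and \cite[Theorem 8]{BGL}). Our
proof uses neither Dilworth's theorem nor the $\Gzero$ dichotomy of
\cite{KST}. It does borrow the method of finite approximations from
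Miller's classical proof of the latter \cite{Miller}, and the device of
joining copies of a finite graph through new vertices from \cite{CMSV}. The
idea of playing the generic ergodicity of $\Ezero$ against the order is
already present in \cite{CMV}.

We give two further applications. The first imposes no bound on the size of
antichains:

\begin{theorem} \label{antichains}
  Let $X$ and $R$ be as in Theorem \ref{main}, and let $\calF$ be an
  analytic family of finite $R$-antichains. Then exactly one of the
  following is true:
  \begin{enumerate}
    \item Some Borel $R$-chain punctures $\calF$.
    \item Some finite subfamily of $\calF$ is punctured by no $R$-chain.
  \end{enumerate}
\end{theorem}

A \emph{perfect induced matching} in a graph $G$ is a continuous map
$c \mapsto (x_c,y_c)$ from $\Cantor$ to $G$ such that no point of
$\{x_c,y_c\}$ is equal or adjacent to a point of $\{x_d,y_d\}$ when
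$c \neq d$.

\begin{theorem} \label{matching}
  Let $X$ be a Hausdorff space, $L$ a Borel list assignment on $X$, and $G$
  an analytic graph on $X$ with no perfect induced matching. Then exactly
  one of the following is true:
  \begin{enumerate}
    \item There is a Borel $L$-coloring of $G$.
    \item There is a finite set $F \subseteq X$ for which $G \res F$ has no
      $L$-coloring.
  \end{enumerate}
\end{theorem}

Theorem \ref{graphs} is proved in \S1, Theorems \ref{main} and
\ref{antichains} in \S2, and Theorems \ref{optimal} and \ref{matching} in
\S3. All arguments take place in $\ZFDC$. We do not consider analogs of the
results under determinacy in \cite{CMV}.

\section{The case of graphs}

We need some standard facts about analytic subsets of Hausdorff spaces, for
which the proofs in \cite[\S14]{Kechris} go through. The non-empty ones are
continuous images of $\Baire$. Countable unions and continuous images of
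analytic sets are analytic, and disjoint analytic sets are separated by
Borel sets. The preimage of an analytic set under a continuous map on a
Polish space is analytic, and so has the Baire property
\cite[Theorem 21.6]{Kechris}. We also use:
\begin{itemize}
  \item[$(*)$] Suppose that $V$ is finite and $A \subseteq X^V$ is defined
    by finitely many conditions, each requiring a tuple of coordinates to
    lie in an analytic or Borel set. If every coordinate occurs in one of
    the analytic conditions, then $A$ is analytic.
\end{itemize}
To see this, parametrize each analytic condition by $\Baire$. As $X$ is
Hausdorff, the tuples of parameters that give each coordinate a single
value form a closed set, and $A$ is a continuous image of a Borel subset of
this set.

Until the end of the proof of Proposition \ref{array}, fix $X$, $G$, and
$\calF$ as in Theorem \ref{graphs}. Call a set $Y \subseteq X$
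\emph{viable} if each finite family $\calG \subseteq \calF$ is punctured by
a $G$-independent subset of $Y$. Supersets of viable sets are viable.
Whether the condition holds for a given $\calG$ depends only on the trace
of $Y$ on the finite set $\bigcup \calG$, so the intersection of a
decreasing sequence of viable sets is viable. A \emph{$Y$-blocker} is a
finite set $D \subseteq \bigcup \calF$ for which $Y \setminus D$ is not
viable. If $Y$ is viable, then $Y$-blockers are non-empty.

\begin{proposition} \label{blockers}
  Let $Y \subseteq X$ be viable.
  \begin{enumerate}
    \item If $D$ and $D'$ are $Y$-blockers, then
      $D \times D' \not\subseteq G$.
    \item If $A \subseteq X$ and $Y \setminus A$ is not viable, then there
      is a finite $G$-connected set $K \subseteq Y$ for which $A \cap K$ is
      a $Y$-blocker.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (1), take finite families witnessing that $Y \setminus D$ and
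  $Y \setminus D'$ are not viable. Some $G$-independent subset of $Y$
  punctures both families, and it must meet both $D$ and $D'$.

  For (2), take a finite family $\calG$ witnessing that $Y \setminus A$ is
  not viable. For each component $K$ of $G \res (Y \cap \bigcup \calG)$,
  put $\calG_K = \{F \in \calG \mid F \cap Y \subseteq K\}$. As the members
  of $\calG$ are cliques that meet $Y$, these families cover $\calG$. If
  each $\calG_K$ were punctured by a $G$-independent subset of
  $K \setminus A$, then the union of these sets would be a $G$-independent
  subset of $Y \setminus A$ puncturing $\calG$. So this fails for some $K$,
  and then $\calG_K$ witnesses that $Y \setminus (A \cap K)$ is not viable.
\end{proof}

In particular, if $Y$ is viable, then $Y \setminus A$ is viable exactly
when $A$ contains no $Y$-blocker.

\begin{proposition} \label{separation}
  Let $Y \subseteq X$ be a viable Borel set.
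  \begin{enumerate}
    \item The family of $Y$-blockers is analytic.
    \item If $A \subseteq X$ is analytic and $Y \setminus A$ is viable,
      then $Y \setminus A$ has a viable Borel subset.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $H_n$ be the set of $x \in X^n$ that enumerate $Y$-blockers, with
  repetitions allowed. Then $x \in H_n$ if and only if the entries of $x$
  are in the analytic set $\bigcup \calF$ and there are finitely many
  tuples, enumerating members of $\calF$, with the following property:
  however one entry is selected from each tuple, either a selected point is
  outside of $Y$, a selected point is an entry of $x$, or two selected
  points are adjacent. Hence $H_n$ is a countable union of projections of
  sets as in $(*)$, which proves (1).

  In (2), we have $H_n \cap A^n = \emptyset$ for all $n \ge 1$. Fixing $n$,
  we recursively find Borel sets $B_{n,i} \supseteq A$, for $i < n$, such
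  that $H_n$ is disjoint from
  $B_{n,0} \times \dots \times B_{n,i} \times A^{n-i-1}$. Namely, the
  $i$th projection of
  \[
    H_n \cap (B_{n,0} \times \dots \times B_{n,i-1} \times X \times
    A^{n-i-1})
  \]
  is analytic and disjoint from $A$, and we let $B_{n,i}$ be a Borel
  superset of $A$ that misses it. The Borel set
  $B = \bigcap_{n \ge 1} \bigcap_{i < n} B_{n,i}$ contains $A$ but no
  $Y$-blocker, so $Y \setminus B$ is viable.
\end{proof}

In any space of sequences, $\calN_s$ denotes the set of extensions of the
finite sequence $s$. A \emph{parametrization} of \emph{arity} $k \ge 1$ is
a continuous map $\pi \colon \Baire \to X^k$. It is \emph{$Y$-blocking} if
each of its values enumerates a $Y$-blocker. Given a set $\Pi$ of
parametrizations, a \emph{$\Pi$-constraint} on a set $V$ is a triple
$(\pi,s,a)$, where $\pi \in \Pi$, $s \in \N^{<\N}$, and $a$ is a tuple of
elements of $V$ whose length is the arity of $\pi$. A map
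$f \colon V \to X$ \emph{satisfies} this constraint if
$f \circ a \in \pi(\calN_s)$. A \emph{$\Pi$-pattern} is a pair $(V,C)$,
where $V$ is a non-empty hereditarily finite set and $C$ is a finite set of
$\Pi$-constraints on $V$ in which every element of $V$ occurs. A
\emph{realization} of the pattern \emph{in $Y$} is a map $f \colon V \to Y$
that satisfies all of the constraints in $C$. If $\Pi$ is countable, then
there are only countably many $\Pi$-patterns.

\begin{proposition} \label{stable}
  If $X$ is viable and $\pi_G \colon \Baire \to G$ is a continuous
  surjection, then there are a viable Borel set $Y \subseteq X$ and a
  countable set $\Pi$ of parametrizations, containing $\pi_G$, such that:
  \begin{enumerate}
    \item Every tuple that enumerates a $Y$-blocker is a value of a
      $Y$-blocking parametrization in $\Pi$.
    \item Every $\Pi$-pattern that is realized in $Y$ is realized in every
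      viable Borel subset of $Y$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Fix a surjection $n \mapsto (m_n,j_n)$ from $\N$ onto $\N \times \N$ with
  $m_n \le n$. We construct decreasing viable Borel sets $Y_n$ and
  increasing countable sets $\Pi_n$ of parametrizations, starting from
  $Y_0 = X$ and $\Pi_0 = \{\pi_G\}$.

  Given $Y_n$ and $\Pi_n$, fix an enumeration $(S_{n,j})_{j \in \N}$ of the
  $\Pi_n$-patterns. If there is a viable Borel subset of $Y_n$ in which
  $S_{m_n,j_n}$ is not realized, then let $Y_{n+1}$ be such a set.
  Otherwise, put $Y_{n+1} = Y_n$. For each $k \ge 1$, the set of $k$-tuples
  that enumerate $Y_n$-blockers is analytic by Proposition
  \ref{separation}. Obtain $\Pi_{n+1}$ from $\Pi_n$ by adding a continuous
  surjection from $\Baire$ onto each of these sets that is non-empty.

  The Borel set $Y = \bigcap_n Y_n$ is viable. Put $\Pi = \bigcup_n \Pi_n$.
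  Every $Y_n$-blocker is a $Y$-blocker. Conversely, if
  $Y \setminus D = \bigcap_n (Y_n \setminus D)$ is not viable, then neither
  is some $Y_n \setminus D$. This gives (1). For (2), suppose that a
  $\Pi$-pattern $S$ is not realized in some viable Borel set
  $Y' \subseteq Y$, and fix $n$ with $S = S_{m_n,j_n}$. As
  $Y' \subseteq Y_n$, the pattern $S$ is not realized in $Y_{n+1}$, and
  therefore not in $Y$.
\end{proof}

Given positive integers $k_n$, consider the compact space
$P = \prod_{n \in \N} k_n$. Let $\Sigma$ be the countable group of
homeomorphisms of $P$ of the form $p \mapsto (\sigma_n(p(n)))_{n \in \N}$,
where each $\sigma_n$ is a permutation of $k_n$ and all but finitely many
are the identity. Its orbits are the classes of eventual agreement, and
they are dense.

For a graph $H$ on a Hausdorff space, write $H^=$ for the union of $H$ with
the diagonal. An \emph{$H$-array} is a non-empty countable set $\Phi$ of
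continuous maps, from a single product $P$ as above to the underlying space
of $H$, such that:
\begin{itemize}
  \item[(A1)] If $\phi \in \Phi$ and $\sigma \in \Sigma$, then
    $\phi \circ \sigma \in \Phi$.
  \item[(A2)] For all $p \in P$, the set
    $\Phi(p) = \{\phi(p) \mid \phi \in \Phi\}$ is $H$-connected.
  \item[(A3)] For all $\phi,\psi \in \Phi$, the set
    $\{(p,q) \mid \phi(p) \mathrel{H^=} \psi(q)\}$ is meager in
    $P \times P$.
\end{itemize}
By (A1), the set $\Phi(p)$ depends only on the orbit of $p$. By (A3), no
$\phi \in \Phi$ is constant, so no $\phi \in \Phi$ is constant on an orbit.
Hence each $\Phi(p)$ has at least two points, and by (A2) each of its
points has a neighbor in $\Phi(p)$.

\begin{proposition} \label{array}
  If $X$ is viable and no $G$-independent Borel set punctures $\calF$, then
  there is a $G$-array.
\end{proposition}

\begin{proof}
  Viable sets puncture $\calF$, so no viable Borel set is $G$-independent.
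  In particular, there is a continuous surjection
  $\pi_G \colon \Baire \to G$. Fix $Y$ and $\Pi$ as in Proposition
  \ref{stable}. The \emph{edges} of a $\Pi$-pattern $(V,C)$ are the pairs
  $\{a(0),a(1)\}$ for which $C$ contains a constraint $(\pi_G,s,a)$. Call
  the pattern \emph{connected} if $|V| \ge 2$ and its edges connect $V$.

  We construct connected $\Pi$-patterns $S_n = (V_n,C_n)$ that are realized
  in $Y$, together with elements $v_n \in V_n$ and integers $k_n \ge 1$.
  Let $V_0 = \{0,1\}$ and $C_0 = \{(\pi_G,\emptyset,(0,1))\}$. This pattern
  is realized in $Y$ because $Y$ is not $G$-independent.

  Suppose that $S_n$ and $v_n$ are given; the rule for selecting $v_n$ is
  described below. By $(*)$, the set
  \[
    A = \{f(v_n) \mid f \text{ is a realization of } S_n \text{ in } Y\}
  \]
  is analytic. No subset of $Y \setminus A$ contains a realization of
  $S_n$, so Propositions \ref{separation}(2) and \ref{stable}(2) show that
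  $Y \setminus A$ is not viable. By Proposition \ref{blockers}, there is a
  finite $G$-connected set $K \subseteq Y$ for which $A \cap K$ is a
  $Y$-blocker. Let $(x_i)_{i < k_n}$ enumerate $A \cap K$ injectively, and
  fix realizations $f_i$ of $S_n$ in $Y$ with $f_i(v_n) = x_i$.

  Let $W$ be a hereditarily finite set of cardinality $|K \setminus A|$
  that is disjoint from $V_n \times k_n$, and put
  $V_{n+1} = (V_n \times k_n) \cup W$. Fix $f \colon V_{n+1} \to Y$ that
  sends each $(v,i)$ to $f_i(v)$ and maps $W$ onto $K \setminus A$. Then
  $f$ maps $W' = (\{v_n\} \times k_n) \cup W$ bijectively onto $K$. Let
  $C_{n+1}$ consist of the following constraints:
  \begin{enumerate}
    \item[(a)] For each $\gamma = (\pi,s,a) \in C_n$ and $i < k_n$, a
      constraint $\gamma^i = (\pi, s \cat (j), a^i)$, where
      $a^i(r) = (a(r),i)$ and $j$ is least such that $f$ satisfies the
      result. There is such a $j$ because $f_i$ satisfies $\gamma$.
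    \item[(b)] The constraints $(\pi_G,\emptyset,(u,u'))$, where
      $u,u' \in W'$ and $f(u) \mathrel{G} f(u')$.
    \item[(c)] A constraint $(\pi,\emptyset,((v_n,i))_{i < k_n})$, where
      $\pi \in \Pi$ is $Y$-blocking and takes the value $(x_i)_{i < k_n}$.
      There is such a $\pi$ by Proposition \ref{stable}(1).
  \end{enumerate}
  Then $f$ realizes $S_{n+1}$ in $Y$. Moreover, $S_{n+1}$ is connected,
  since each $V_n \times \{i\}$ is connected by the edges from (a) and
  meets $W'$, which is connected by the edges from (b).

  For $v \in V_m$ and $l \ge m$, the \emph{descendants} of $v$ in $V_l$ are
  the elements $(\cdots((v,i_m),i_{m+1}),\dots,i_{l-1})$, where
  $i_j < k_j$. As $v$ has descendants in every such $V_l$, we can select
  the elements $v_n$ by bookkeeping so that for all $m \in \N$ and
  $v \in V_m$, there exists $l \ge m$ for which $v_l$ is a descendant of
  $v$.

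  Put $P = \prod_n k_n$. Given $\gamma \in C_n$ and $p \in P$, set
  $\gamma_n = \gamma$ and $\gamma_{m+1} = (\gamma_m)^{p(m)}$ for all
  $m \ge n$. The second coordinates of these constraints strictly extend
  one another, so their union is a point $b_{n,\gamma}(p) \in \Baire$. It
  depends continuously on $p$, and only on $p \res [n,\infty)$.

  \begin{lemma} \label{welldefined}
    If $\gamma = (\pi,s,a)$ and $\gamma' = (\pi',s',a')$ are in $C_n$ and
    $a(r) = a'(r')$, then
    $\pi(b_{n,\gamma}(p))(r) = \pi'(b_{n,\gamma'}(p))(r')$ for all
    $p \in P$.
  \end{lemma}

  \begin{proof}
    For $m \ge n$, let $s_m$ and $s_m'$ be the second coordinates of
    $\gamma_m$ and $\gamma_m'$. The same element of $V_m$ occupies position
    $r$ in $\gamma_m$ and position $r'$ in $\gamma_m'$. As $S_m$ has a
    realization, there are $b \in \calN_{s_m}$ and $b' \in \calN_{s_m'}$
    with $\pi(b)(r) = \pi'(b')(r')$. Since this holds for all $m \ge n$,
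    the continuity of $\pi$ and $\pi'$ shows that the two points in the
    statement do not have disjoint neighborhoods. So they are equal.
  \end{proof}

  For $v \in V_n$, we can therefore define a continuous map
  $\phi_{n,v} \colon P \to X$ by
  $\phi_{n,v}(p) = \pi(b_{n,\gamma}(p))(r)$, where
  $\gamma = (\pi,s,a) \in C_n$ and $a(r) = v$. This value depends only on
  $p \res [n,\infty)$. As $b_{n,\gamma}(p) = b_{n+1,\gamma^{p(n)}}(p)$, we
  have
  \begin{equation} \label{coherence}
    \phi_{n,v}(p) = \phi_{n+1,(v,p(n))}(p).
  \end{equation}
  If $(\pi,s,a) \in C_n$, then $(\phi_{n,a(r)}(p))_r$ is a value of $\pi$.
  It follows that
  \begin{equation} \label{edges}
    \phi_{n,v}(p) \mathrel{G} \phi_{n,w}(p) \text{ whenever } \{v,w\}
    \text{ is an edge of } S_n,
  \end{equation}
  and that
  \begin{equation} \label{blocking}
    \{\phi_{n+1,(v_n,i)}(p) \mid i < k_n\} \text{ is a $Y$-blocker}.
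  \end{equation}

  \begin{lemma} \label{dense}
    If $v \in V_n$ and $U \subseteq P$ is non-empty and open, then there
    are a non-empty open set $U' \subseteq U$ and a finite set
    $T \subseteq \Sigma$, whose elements leave $U'$ invariant, such that
    $\{\phi_{n,v}(\sigma(p)) \mid \sigma \in T\}$ is a $Y$-blocker for all
    $p \in U'$.
  \end{lemma}

  \begin{proof}
    Fix $s$ of length $m \ge n$ with $\calN_s \subseteq U$, and let
    $v' \in V_m$ be the descendant of $v$ given by $s(n),\dots,s(m-1)$. Fix
    $l \ge m$ for which $v_l$ is a descendant of $v'$, and let $t$ be the
    corresponding extension of $s$ of length $l$. By \eqref{coherence},
    every $p \in \calN_t$ satisfies
    $\phi_{n,v}(p) = \phi_{l+1,(v_l,p(l))}(p)$. Let $U' = \calN_t$, and let
    $T$ consist of the $k_l$ cyclic shifts of the $l$th coordinate. The
    maps $\phi_{l+1,w}$ do not depend on this coordinate, so
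    \eqref{blocking} gives the conclusion.
  \end{proof}

  \begin{lemma} \label{meager}
    If $v \in V_n$ and $w \in V_m$, then the set of pairs $(p,q)$ for which
    $\phi_{n,v}(p) \mathrel{G^=} \phi_{m,w}(q)$ is meager.
  \end{lemma}

  \begin{proof}
    Let $\{w,w'\}$ be an edge of $S_m$. If
    $\phi_{n,v}(p) = \phi_{m,w}(q)$, then
    $\phi_{n,v}(p) \mathrel{G} \phi_{m,w'}(q)$ by \eqref{edges}. So it is
    enough to show, for all $v$ and $w$, that the analytic set
    $M = \{(p,q) \mid \phi_{n,v}(p) \mathrel{G} \phi_{m,w}(q)\}$ is meager.

    Otherwise, $M$ is comeager in a non-empty open rectangle
    $U_0 \times U_1$. Apply Lemma \ref{dense} to $v$ and $U_0$ to obtain
    $U_0'$ and $T_0$, and to $w$ and $U_1$ to obtain $U_1'$ and $T_1$.
    Comeagerly many $(p,q) \in U_0' \times U_1'$ satisfy
    $(\sigma(p),\tau(q)) \in M$ for all $\sigma \in T_0$ and
    $\tau \in T_1$. Any such pair yields two $Y$-blockers whose product is
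    contained in $G$, contrary to Proposition \ref{blockers}(1).
  \end{proof}

  Let $\Phi$ be the set of maps $\phi_{n,v} \circ \sigma$, where
  $n \in \N$, $v \in V_n$, and $\sigma \in \Sigma$. Then (A1) is clear, and
  (A3) follows from Lemma \ref{meager}. The sets
  $Z_{n,p} = \{\phi_{n,v}(p) \mid v \in V_n\}$ are $G$-connected by
  \eqref{edges}, increase with $n$ by \eqref{coherence}, and depend only on
  $p \res [n,\infty)$. So $\bigcup_n Z_{n,p}$ is $G$-connected and depends
  only on the orbit of $p$. It is therefore equal to $\Phi(p)$, which gives
  (A2).
\end{proof}

The next step is the usual Mycielski-style construction of a copy of
$\Ezero$ that avoids a meager relation.

\begin{proposition} \label{embedding}
  Let $H$ be a graph on a Hausdorff space $X$ for which there is an
  $H$-array. Then there is a $K_\sigma$ set $Z \subseteq X$ such that the
  components of $H \res Z$ are countable and $\Ezero$ embeds into them.
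\end{proposition}

\begin{proof}
  Fix an $H$-array $\Phi$ on $P = \prod_n k_n$ and a map $\phi_0 \in \Phi$.
  Let $M$ be the union of the meager sets in (A3). The set
  $\{(p,q) \mid \phi_0(p) = \phi_0(q)\}$ is closed and meager, so there are
  decreasing dense open symmetric sets $U_n \subseteq P \times P$, all
  disjoint from it, whose intersection is disjoint from $M$.

  Recursively choose $0 = l_0 < l_1 < \cdots$ and sequences $u_{n,0}$ and
  $u_{n,1}$ in $\prod_{l_n \le j < l_{n+1}} k_j$ such that
  $\calN_{s \cat u_{n,0}} \times \calN_{t \cat u_{n,1}} \subseteq U_n$ for
  all $s,t \in \prod_{j < l_n} k_j$. As $U_n$ is dense and open, this can
  be done by extending the two sequences once for each of the finitely many
  pairs $(s,t)$. Define a continuous map $\iota \colon \Cantor \to P$ by
  $\iota(c) = u_{0,c(0)} \cat u_{1,c(1)} \cat \cdots$.

  If $c(n) \neq d(n)$, then $(\iota(c),\iota(d)) \in U_n$. Hence
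  $\theta = \phi_0 \circ \iota$ is injective. Moreover, if $c$ and $d$ are
  $\Ezero$-inequivalent, then $(\iota(c),\iota(d)) \notin M$, so
  $\Phi(\iota(c))$ and $\Phi(\iota(d))$ are disjoint and no edge of $H$
  joins them. If $c \mathrel{\Ezero} d$, then these two sets are equal. By
  (A2), the countable sets $\Phi(\iota(c))$ are therefore the components of
  the restriction of $H$ to the $K_\sigma$ set
  $Z = \bigcup_{\phi \in \Phi} \phi(\iota(\Cantor))$, and $\theta$ embeds
  $\Ezero$ into them.
\end{proof}

Condition (2) of Theorem \ref{graphs} fails exactly when $X$ is viable, so
that theorem is a consequence of Propositions \ref{array} and
\ref{embedding}.

\section{The case of quasi-orders}

The next two propositions adapt well-known facts: the components of an
incomparability graph are linearly ordered, and linear orders on
$\Cantor/\Ezero$ are irregular.

\begin{proposition} \label{components}
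  Let $R$ be a quasi-order on a Hausdorff space $X$. If $Z \subseteq X$ and
  $\Ezero$ embeds into the components of $\inc \res Z$, then $R$ orders
  $\Ezero$.
\end{proposition}

\begin{proof}
  Let $\theta$ be an embedding, and let $K$ and $K'$ be distinct components
  that meet its image. Each point of $K$ is comparable with each point of
  $K'$. Suppose that $x,x' \in K$ are incomparable and $y \in K'$. If
  $x \mathrel{R} y$, then $y \mathrel{R} x'$ is impossible, so
  $x' \mathrel{R} y$. Similarly, if $y \mathrel{R} x$, then
  $y \mathrel{R} x'$. The same holds with $K$ and $K'$ exchanged, so
  connectedness shows that each of $K \times K'$ and $K' \times K$ is
  either contained in or disjoint from $R$. At least one of them is
  contained in $R$. They are not both contained in $R$, because $K$ is
  infinite and connected, and therefore has two incomparable points.

  For inequivalent $c$ and $d$, we can thus define
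  $[c]_{\Ezero} \prec [d]_{\Ezero}$ to mean that
  $\theta(c) \mathrel{R} \theta(d)$. This relation is asymmetric, relates
  any two distinct classes, and inherits transitivity from $R$.
\end{proof}

\begin{proposition} \label{regular}
  Let $R$ be a quasi-order on a Hausdorff space that orders $\Ezero$. Then
  $R$ is neither $\aleph_0$-universally Baire nor universally measurable.
\end{proposition}

\begin{proof}
  Fix witnesses $\theta$ and $\prec$, and put
  $S = (\theta \times \theta)^{-1}(R) \setminus \Ezero$. Then $S$ is
  invariant under finite changes to either coordinate. If $R$ is
  $\aleph_0$-universally Baire, then $S$ has the Baire property, so it is
  meager or comeager \cite[Theorem 8.46]{Kechris}. If $R$ is universally
  measurable, then $S$ is measurable with respect to the square of the
  coin-tossing measure, so it is null or conull by Kolmogorov's zero-one
  law. But $S$ and its image under $(c,d) \mapsto (d,c)$ partition the
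  complement of $\Ezero$. This complement is comeager and conull, and the
  map preserves category and measure, so all four cases are impossible.
\end{proof}

Theorem \ref{antichains} now follows by applying Theorem \ref{graphs} to
$\inc$, since Proposition \ref{components} rules out the third alternative.

To handle lists, associate with each graph $G$ on $X$ the set $X_G$ of
points that have a neighbor, and the graph $G^\square$ on $X \times \N$
given by
\[
  (x,i) \mathrel{G^\square} (y,j) \iff (i = j \text{ and } x \mathrel{G} y)
  \text{ or } (i \neq j \text{ and } x = y \in X_G).
\]
Given a map $\phi$ into $X \times \N$, write $\hat{\phi}$ for its first
coordinate.

\begin{proposition} \label{lists}
  Let $X$ be a Hausdorff space, $L$ a Borel list assignment on $X$, and $G$
  an analytic graph on $X$. If every finite induced subgraph of $G$ has an
  $L$-coloring but $G$ has no Borel $L$-coloring, then there is a
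  $G^\square$-array $\Phi$. Moreover, for all $\phi,\psi \in \Phi$, the set
  $\{(p,q) \mid \hat{\phi}(p) = \hat{\psi}(q)\}$ is meager.
\end{proposition}

\begin{proof}
  The graph $G^\square$ is analytic, and
  $\calF = \{\{x\} \times L(x) \mid x \in X_G\}$ is an analytic family of
  finite $G^\square$-cliques. If $F \subseteq X_G$ is finite and $c$ is an
  $L$-coloring of $G \res F$, then $\{(x,c(x)) \mid x \in F\}$ is
  $G^\square$-independent and punctures the corresponding subfamily of
  $\calF$. So $X \times \N$ is viable. Note also that all lists are
  non-empty.

  Suppose that a $G^\square$-independent Borel set $I$ punctures $\calF$.
  Let $c(x)$ be the least $i \in L(x)$ with $(x,i) \in I$ if there is one,
  and the least element of $L(x)$ otherwise. The first case applies
  throughout $X_G$, so $c$ is a Borel $L$-coloring of $G$, contrary to our
  assumption. Proposition \ref{array} therefore provides a
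  $G^\square$-array $\Phi$.

  Every point of $\Phi(p)$ has a $G^\square$-neighbor, and so lies in
  $X_G \times \N$. Hence $\hat{\phi}(p) = \hat{\psi}(q)$ implies that
  $\phi(p)$ and $\psi(q)$ are equal or adjacent, and the last claim follows
  from (A3).
\end{proof}

For a general graph $G$, the first coordinates of the maps in such an array
need not satisfy (A3), as $G^\square$ ignores edges of $G$ between points
that carry different colors. For incomparability graphs, transitivity makes
up for this.

\begin{proposition} \label{projection}
  Let $R$ be a quasi-order on a Hausdorff space $X$ for which $G = \inc$ is
  analytic, and let $\Phi$ be a $G^\square$-array. Then for all
  $\phi,\psi \in \Phi$, the set
  $M = \{(p,q) \mid \hat{\phi}(p) \mathrel{G} \hat{\psi}(q)\}$ is meager.
\end{proposition}

\begin{proof}
  Otherwise, the analytic set $M$ is comeager in some
  $\calN_s \times \calN_t$, where $s$ and $t$ have the same length. After
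  composing $\psi$ with an element of $\Sigma$ that maps $\calN_s$ onto
  $\calN_t$, we can assume that $s = t$.

  For each $p \in \calN_s$, there is a $G^\square$-walk of positive length
  from $\phi(p)$ to $\psi(p)$ within $\Phi(p)$. As $\Phi$ is countable,
  there are $\ell \ge 1$, maps $\phi_0,\dots,\phi_\ell \in \Phi$ with
  $\phi_0 = \phi$ and $\phi_\ell = \psi$, and numbers
  $i_0,\dots,i_\ell \in \N$ for which the set $Q$ of $p \in \calN_s$
  satisfying
  \[
    \forall r \le \ell \ \ \phi_r(p) \in X \times \{i_r\}
    \quad \text{and} \quad
    \forall r < \ell \ \ \phi_r(p) \mathrel{G^\square} \phi_{r+1}(p)
  \]
  is not meager. As $Q$ is analytic, it is comeager in a non-empty open set
  $U \subseteq \calN_s$. Take a generic tuple
  $(p_0,\dots,p_\ell) \in U^{\ell+1}$, so that each $p_a$ is in $Q$, and
  whenever $a \neq b$, the pair $(p_a,p_b)$ is in $M$ and in none of the
  meager sets from (A3).

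  Put $x_{r,a} = \hat{\phi}_r(p_a)$. If $a \neq b$ and $i_r = i_{r'}$, then
  $(x_{r,a},i_r)$ and $(x_{r',b},i_{r'})$ are not $G^\square$-adjacent, so
  $x_{r,a}$ and $x_{r',b}$ are comparable. In particular, we can permute
  the points $p_a$ to ensure that $x_{0,a} \mathrel{R} x_{0,a+1}$ for all
  $a < \ell$.

  \begin{lemma} \label{transport}
    If $a,r < \ell$ and $x_{r,a} \mathrel{R} x_{r,a+1}$, then
    $x_{r,a} \mathrel{R} x_{r+1,a+1}$ and
    $x_{r+1,a} \mathrel{R} x_{r+1,a+1}$.
  \end{lemma}

  \begin{proof}
    If $i_r \neq i_{r+1}$, then $x_{r,b} = x_{r+1,b}$ for all $b \le \ell$,
    and there is nothing to show. If $i_r = i_{r+1}$, then $x_{r,b}$ and
    $x_{r+1,b}$ are incomparable for all $b \le \ell$, while $x_{r+1,a+1}$
    is comparable with both $x_{r,a}$ and $x_{r+1,a}$. Now
    $x_{r+1,a+1} \mathrel{R} x_{r,a}$ would imply
    $x_{r+1,a+1} \mathrel{R} x_{r,a+1}$, so
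    $x_{r,a} \mathrel{R} x_{r+1,a+1}$. But then
    $x_{r+1,a+1} \mathrel{R} x_{r+1,a}$ would imply
    $x_{r,a} \mathrel{R} x_{r+1,a}$, so
    $x_{r+1,a} \mathrel{R} x_{r+1,a+1}$.
  \end{proof}

  By Lemma \ref{transport} and induction on $r$, we have
  $x_{r,a} \mathrel{R} x_{r,a+1}$ for all $r \le \ell$ and $a < \ell$.
  Applying the lemma again gives $x_{r,r} \mathrel{R} x_{r+1,r+1}$ for all
  $r < \ell$. Thus $x_{0,0} \mathrel{R} x_{\ell,\ell}$, that is,
  $\hat{\phi}(p_0) \mathrel{R} \hat{\psi}(p_\ell)$. This contradicts the
  fact that $(p_0,p_\ell) \in M$.
\end{proof}

We can now prove Theorem \ref{main}. Its two conditions are clearly
incompatible. If both fail, then Proposition \ref{lists} yields an
$(\inc)^\square$-array $\Phi$. The family
$\{\hat{\phi} \mid \phi \in \Phi\}$ satisfies (A1), and it satisfies (A2)
for $\inc$ because the projection to $X$ sends adjacent points to equal or
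adjacent points. It satisfies (A3) for $\inc$ by Propositions \ref{lists}
and \ref{projection}. So it is an $\inc$-array, and Propositions
\ref{embedding} and \ref{components} show that $R$ orders $\Ezero$. The
assertion about $\aleph_0$-universally Baire and universally measurable
quasi-orders is Proposition \ref{regular}.

\section{Optimality and induced matchings}

The incomparability graph in the next proposition is a standard example of
a bipartite graph with uncountable Borel chromatic number.

\begin{proposition} \label{example}
  If $\Cantor/\Ezero$ has a linear order, then there is a quasi-order $R$
  on $\Cantor$ such that $\inc$ is $F_\sigma$, no $R$-antichain has
  cardinality three, and every Borel $R$-chain is meager.
\end{proposition}

\begin{proof}
  Let $\prec$ be a strict linear order on $\Cantor/\Ezero$. Put
  $c \mathrel{R} d$ if $[c]_{\Ezero} \prec [d]_{\Ezero}$ or the set
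  $\{n \mid c(n) \neq d(n)\}$ is finite and of even cardinality. This is a
  quasi-order, and two sequences are incomparable exactly when they differ
  at an odd finite number of coordinates. So $\inc$ is $F_\sigma$ and has
  no triangles. A non-meager Borel set is comeager in some $\calN_s$, and
  therefore contains a pair of the form $s \cat (0) \cat c$ and
  $s \cat (1) \cat c$. Hence it is not an $R$-chain.
\end{proof}

This gives $(3) \Rightarrow (1)$ in Theorem \ref{optimal}. The implication
$(1) \Rightarrow (2)$ holds by Theorem \ref{main}, since under (1) no
quasi-order orders $\Ezero$. The implication $(2) \Rightarrow (3)$ follows
from Dilworth's theorem by taking every list to be $\{0,1\}$.

\begin{proposition} \label{induced}
  Under the hypotheses of Proposition \ref{lists}, the graph $G$ has a
  perfect induced matching.
\end{proposition}

\begin{proof}
  Let $\Phi$ be the $G^\square$-array on $P$ given by Proposition
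  \ref{lists}. By the last claim of that proposition, no map $\hat{\phi}$
  is constant, so none is constant on an orbit. Each connected set
  $\Phi(p)$ thus contains points with distinct first coordinates, and
  therefore contains points $(x,i)$ and $(y,i)$ with $x \mathrel{G} y$. So
  there are $\phi,\psi \in \Phi$ and $i \in \N$ for which the analytic set
  \[
    Q = \{p \in P \mid \phi(p),\psi(p) \in X \times \{i\} \text{ and }
    \hat{\phi}(p) \mathrel{G} \hat{\psi}(p)\}
  \]
  is not meager. Fix a set $Q' \subseteq Q$ that is a dense $G_\delta$
  subset of a non-empty open set. The union $M$ of the sets in (A3) is
  meager in $Q' \times Q'$ and contains the diagonal, so the Polish space
  $Q'$ is perfect. Mycielski's theorem \cite[Theorem 19.1]{Kechris} then
  gives a continuous injection $\iota \colon \Cantor \to Q'$ such that
  $(\iota(c),\iota(d)) \notin M$ whenever $c \neq d$. As $\phi$ and $\psi$
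  map $Q$ into $X \times \{i\}$, the map
  $c \mapsto (\hat{\phi}(\iota(c)),\hat{\psi}(\iota(c)))$ is a perfect
  induced matching in $G$.
\end{proof}

The two conditions in Theorem \ref{matching} are incompatible, and
Proposition \ref{induced} shows that they cannot both fail.

\begin{thebibliography}{CMSV21}

\bibitem[BGL20]{BGL}
B.~Bosek, J.~Grytczuk, and Z.~Lonc, \emph{Dilworth's theorem for Borel
posets}, arXiv:2004.02162 (2020).

\bibitem[CM16]{CM}
C.~T. Conley and B.~D. Miller, \emph{A bound on measurable chromatic
numbers of locally finite Borel graphs}, Math. Res. Lett. \textbf{23}
(2016), 1633--1644.

\bibitem[CMSV21]{CMSV}
R.~Carroy, B.~D. Miller, D.~Schrittesser, and Z.~Vidny\'{a}nszky,
\emph{Minimal definable graphs of definable chromatic number at least
three}, Forum Math. Sigma \textbf{9} (2021), e7.

\bibitem[CMV21]{CMV}
R.~Carroy, B.~D. Miller, and Z.~Vidny\'{a}nszky, \emph{On the existence of
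small antichains for definable quasi-orders}, J. Math. Log. \textbf{21}
(2021), no.~2, 2150005; arXiv:2002.06433.

\bibitem[Dil50]{Dilworth}
R.~P. Dilworth, \emph{A decomposition theorem for partially ordered sets},
Ann. of Math. (2) \textbf{51} (1950), 161--166.

\bibitem[Kec95]{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol. 156, Springer-Verlag, New York, 1995.

\bibitem[KST99]{KST}
A.~S. Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic
numbers}, Adv. Math. \textbf{141} (1999), no.~1, 1--44.

\bibitem[Mil12]{Miller}
B.~D. Miller, \emph{The graph-theoretic approach to descriptive set
theory}, Bull. Symbolic Logic \textbf{18} (2012), no.~4, 554--575.

\end{thebibliography}

\end{document}
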